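\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vst}{v_\star}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{Boundary layers and stabilization for large radial solutions\\ of a chemotaxis-consumption model with prescribed boundary signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a ball $\Om\subset\R^n$, $n\ge2$, we study the system
\[
u_t=\Delta u-\na\cdot(u\na v),\qquad v_t=\eps\Delta v-uv,\qquad \eps\in(0,1],
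\]
with no flux for $u$ and with $v=\vst>0$ on $\pO$. We describe the large time behaviour of radial solutions of arbitrary size.

Every such solution is global and classical, and eventually forms a boundary layer of width $\delta=\sqrt{\eps/(\eps+\mu)}$, where $\mu$ is the mean of $u$. The density is comparable to $\mu$ everywhere and equals $\mu$ up to a relative error $O(\delta/\operatorname{dist}(x,\pO))$, while the signal decays exponentially on the scale $\delta$. This requires no smallness condition and includes the case $\eps=1$.

If $\vst\min\{\eps,\mu\}$ is small, then every radial solution converges exponentially to the unique steady state. In particular, for every $\vst$ the boundary-layer steady state attracts all radial solutions when the signal diffuses slowly. The layer estimates and the threshold are independent of the initial data and uniform as $\mu\to\infty$.
\end{abstract}

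\section{Introduction}

The system
\begin{equation}\label{sys}
u_t=\Delta u-\na\cdot(u\na v),\qquad v_t=\eps\Delta v-uv
\end{equation}
describes bacteria of density $u$ which swim toward the oxygen $v$ that they consume. It is the fluid-free part of the model proposed in \cite{tuval} to explain the accumulation of {\em B.~subtilis} near an air-water interface.

For $\eps=1$ and homogeneous Neumann conditions, \eqref{sys} is well understood. Solutions approach constants \cite{TW}, and global classical solvability for large data has recently been established in all dimensions \cite{SWY}. Lasting accumulation thus requires a supply of oxygen through the boundary, as provided by Robin \cite{BL} or Dirichlet conditions. Such conditions destroy the energy structure of the Neumann problem.

For the Dirichlet problem, generalized solutions were constructed in \cite{WWX}. Lankeit and Winkler \cite{LW} obtained radial solutions which are classical for $n=2$ and weak for $n\in\{3,4,5\}$, and showed that each mass determines exactly one steady state. According to Lee, Wang and Yang \cite{LWY}, this state develops a boundary layer as $\eps\to0$. What large solutions do as $t\to\infty$, beyond staying bounded, was left open in \cite{LW}.

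The answers known to us are local or concern modified systems. The steady state is stable under small perturbations \cite{HW1,LL}. Convergence holds in parabolic-elliptic variants for small boundary values \cite{FLM} or small mass \cite{YA}, and a variant with logistic growth is treated in \cite{KL}. Time-dependent layers have been constructed for $n=1$ on bounded time intervals \cite{CHW,HW2}. None of these results says whether a large solution of \eqref{sys} ends up in a boundary layer at all.

\medskip\noindent
{\bf Layer formation from arbitrary radial data. Main results.}\quad
Since \eqref{sys} is invariant under $(u,v)\mapsto(R^2u,v)(Rx,R^2t)$, we may take $\Om=B_1(0)\subset\R^n$, where $n\ge 2$. For a constant $\vst>0$ we consider
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\na\cdot(u\na v),& x\in\Om,\ t>0,\\[1mm]
v_t=\eps\Delta v-uv,& x\in\Om,\ t>0,\\[1mm]
\partial_\nu u-u\,\partial_\nu v=0,\quad v=\vst,& x\in\pO,\ t>0,\\[1mm]
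u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad& x\in\Om,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Om)\text{ are radial},\qquad 0\le u_0\not\equiv0,\qquad v_0>0\text{ in }\bom,\qquad v_0|_{\pO}=\vst .
\end{equation}
We write
\[
\mu:=\frac1{|\Om|}\io u_0,\qquad \delta:=\sqrt{\frac{\eps}{\eps+\mu}},\qquad d:=1-|x|.
\]
By \cite[Theorem 1.3]{LW}, applied to $(U/\eps,V)$, there is a unique steady state $(U,V)$ for which $U$ has mean $\mu$. It is radial and positive, and $U=\alpha e^V$ with a constant $\alpha$. Our estimates are uniform on each of the parameter sets
\begin{equation}\label{par}
0<\eps\le1,\qquad 0<\vst\le K,\qquad \eps+\mu\ge\frac1K,
\end{equation}
where $K\ge1$ is arbitrary. For $\eps=1$, the case studied in \cite{LW}, this only says that $\vst\le K$.

The first result shows that every radial solution forms a layer.

\begin{theo}\label{T1}
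For $n\ge2$ and $K\ge1$ there is $C=C(n,K)$ with the following property. If \eqref{init} and \eqref{par} hold, then \eqref{0} has a unique global bounded classical solution, and there is $T>0$ such that in $\bom\times[T,\infty)$,
\begin{gather}
\frac{\mu}{C}\le u\le C\mu,\qquad |u-\mu|\le C\vst\mu\,\frac{\delta}{\delta+d},\label{T1a}\\
\frac{\vst}{C}\,e^{-Cd/\delta}\le v\le C\vst\, e^{-d/(C\delta)}.\label{T1b}
\end{gather}
If $\mu\ge\eps$, then also
\begin{equation}\label{T1c}
\partial_\nu u\ge\frac{\vst\mu}{C\delta}\qquad\text{on }\pO\times[T,\infty).
\end{equation}
\end{theo}

These bounds apply to $(U,V)$ as well. Hence
\[
\limsup_{t\to\infty}\frac{\|u(\cdot,t)-U\|_{L^1(\Om)}}{\|U\|_{L^1(\Om)}}\le C\delta\ln\frac2\delta .
\]
For $\eps=1$ and any $\vst$, the right side is $O(\mu^{-1/2}\ln\mu)$ as $\mu\to\infty$. The second result gives exact convergence.

\begin{theo}\label{T2}
For $n\ge2$ and $K\ge1$ there are $\eta=\eta(n,K)>0$ and $\lambda=\lambda(n,K)>0$ such that if \eqref{init} and \eqref{par} hold and
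\begin{equation}\label{small}
\vst\min\{\eps,\mu\}\le\eta,
\end{equation}
then, with some $C_0$ depending on the solution,
\[
\|u(\cdot,t)-U\|_{L^\infty(\Om)}+\|v(\cdot,t)-V\|_{L^\infty(\Om)}\le C_0\,e^{-\lambda\min\{1,\mu\}t}\qquad\text{for all }t>0 .
\]
\end{theo}

Thus, however large $\vst$ is, there is $\eps_0(n,\vst)>0$ such that for $\eps\le\eps_0$ the layer of \cite{LWY} attracts all radial solutions, simultaneously for all $\mu\ge1$. For $\eps=1$ we obtain convergence for all masses if $\vst$ is small, and for any $\vst$ if the mass is small.

We do not prove exact convergence when $\eps=1$ and both $\vst$ and $\mu$ are large. In that case Theorem \ref{T1} only shows that lasting oscillations of order $\mu$, should there be any, stay inside the layer. Our constants are not explicit, and radial symmetry is used throughout.

The proofs work with the cumulated mass $M$ and use no global energy. Section \ref{s3} gives oscillation estimates for $M$ and, as a preparation, global boundedness. These estimates degenerate as $\eps\to0$, because only $\eps|\na v|^2$ is controlled. The main step is in Section \ref{s4}, where the integrating factor $e^{-v/(1+\eps)}$ trades the taxis term for the controlled quantities $uv$ and $\eps|\na v|^2$. This shows that if the signal is confined to a layer of width $\sigma$, then the cells are evenly spread on scales above $\sigma$. Unless $\sigma\le C\delta$, they then confine the signal to a layer of width $\sigma/2$. Pointwise bounds and convergence follow in Sections \ref{s5} and \ref{s6}.

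\section{Local solvability and basic properties}

The following is obtained from \cite{amann}, the comparison principle and parabolic regularity theory \cite{lieb}, as in \cite[Lemmas 2.1 and 2.2 and the proof of Theorem 1.1]{LW}. The factor $\eps$ plays no role there.

\begin{lem}\label{loc}
Assume \eqref{init}. Then \eqref{0} has a unique maximal classical solution with $u\in C^0(\bom\times[0,T_{max}))$ and $v\in\bigcap_{q>n}C^0([0,T_{max});W^{1,q}(\Om))$. It is radial and positive for $t>0$, the mean of $u(\cdot,t)$ equals $\mu$, and $v\le\|v_0\|_{L^\infty(\Om)}$. If $u$ is bounded, then $T_{max}=\infty$, the solution is bounded in $C^{2+\gamma,1+\gamma/2}(\bom\times[1,\infty))$ for some $\gamma>0$, and $\limsup_{t\to\infty}\|v(\cdot,t)\|_{L^\infty(\Om)}\le\vst$.
\end{lem}

We denote the Neumann and Dirichlet heat semigroups on $\Om$ by $e^{s\Delta}$ and $e^{s\Delta_D}$, the heat kernel of $\R^n$ by $\Gamma(x,s)$, and the norm of $L^q(\Om)$ by $\|\cdot\|_q$. We use the following standard facts.
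\begin{itemize}
\item For $s\le1$ the kernel of $e^{s\Delta}$ is at most $Cs^{-n/2}e^{-|x-y|^2/(Cs)}$, and at least $s^{-n/2}/C$ if $|x-y|^2\le s$. Its gradient obeys the upper bound with an extra factor $s^{-1/2}$ (see e.g.\ \cite[Lemma 2.2]{SWY}).
\item The kernel of $e^{s\Delta_D}$ is at most $\Gamma(x-y,s)$, and $\|\na e^{s\Delta_D}f\|_q\le Cs^{-1/2}e^{-cs}\|f\|_q$ for $1<q\le\infty$ \cite{QS}.
\item Parabolic equations in divergence form with bounded coefficients satisfy H\"older estimates and Harnack's inequality \cite{AS}. Under no-flux conditions, both hold up to the boundary by reflection.
\end{itemize}

Radial functions are regarded as functions of $r=|x|=1-d$, and $\int$ without a domain means $\int_0^1\dots dr$. As in \cite{JL}, let
\[
M(r,t):=\int_0^r\xi^{n-1}u(\xi,t)\,d\xi,\qquad N:=\frac\mu n-M .
\]
Then $M_r\ge0$, $M(0,t)=N(1,t)=0$, and
\begin{equation}\label{M}
\cP M:=M_t-M_{rr}+\frac{n-1}rM_r=-v_rM_r .
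\end{equation}
For a Lipschitz function $\phi$ vanishing at $r=0$ and $r=1$ we put
\[
\phi^\pm:=\phi_r\pm\frac{n-1}r\phi,\qquad\text{so that}\qquad\int\phi\,\cP w=\int\phi w_t+\int\phi^+w_r .
\]
For an interval $I\subset[0,1]$ let $\phi_I(r):=\operatorname{dist}(r,\R\setminus I)$. The next lemma bounds the local consumption by the signal initially present plus the signal supplied by diffusion.

\begin{lem}\label{budget}
If $J$ is a bounded time interval and $v\le a$ in $I\times J$, then, with $C=C(n)$,
\[
\int_J\!\int\phi_I\,uv\le Ca\,(|I|^2+\eps|J|)\qquad\text{and}\qquad\eps\int_J\!\int\phi_I\,v_r^2\le Ca^2(|I|^2+\eps|J|).
\]
\end{lem}
\begin{proof}
We have $w_t-\eps\Delta w=-uv$ for $w=v$, and $w_t-\eps\Delta w\le-\eps v_r^2$ for $w=v^2/2$. Multiply by $\phi_I$ and integrate. On $I$ the function $\phi_I^-$ is bounded by $n$ and has total variation at most $2n$. Hence $|\int\phi_I\Delta w|=|\int_I\phi_I^-w_r|\le4n\sup_Iw$.
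\end{proof}

\begin{lem}\label{morrey}
If $f\ge0$ is radial and $\int_0^r\xi^{n-1}f\,d\xi\le ar^{n-1}$ for all $r\le1$, then $\|e^{s\Delta_D}f\|_\infty\le C(n)\,as^{-1/2}$.
\end{lem}
\begin{proof}
If $|x|\le2\rho$, then $B_\rho(x)\subset B_{3\rho}(0)$. Otherwise $B_\rho(x)$ lies in $B_{2|x|}(0)$ and covers a fraction at most $C(\rho/|x|)^{n-1}$ of each sphere about $0$. In both cases $\int_{B_\rho(x)\cap\Om}f\le Ca\rho^{n-1}$. Now integrate against $\Gamma$.
\end{proof}

\section{Regularity of the mass function and global boundedness}\label{s3}

Let $\eps\in(0,1]$. We consider cylinders $Q_s(r_0,t_0):=\{r\in[0,1]:|r-r_0|\le s\}\times[t_0-s^2,t_0]$ on which the solution is classical. The next proof uses Moser's logarithmic estimate \cite{moser}, with the monotonicity of $M$ taking the place of an iteration.

\begin{lem}\label{osc}
For each $H>0$ there are $\theta,k\in(0,1)$, depending only on $n$ and $H$, with the following property. If $s\le\frac12$, $r_0\in\{0,1\}\cup[s,1-s]$ and $v^2\le H\eps$ in $Q_s=Q_s(r_0,t_0)$, then
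\[
\osc_{Q_{\theta s}}M\le(1-k)\osc_{Q_s}M .
\]
\end{lem}
\begin{proof}
Let $f$ be either $(\max M-M)/\osc M$ or $(M-\min M)/\osc M$, with extrema taken over $Q_s$. For small $k$ put $L:=\ln(1+\frac1k)$ and $\ell:=\ln\frac{1+k}{f+k}$. Then $0\le\ell\le L$, and $\ell$ is monotone in $r$. If $I$ is the radial side of $Q_s$, then \eqref{M} and Lemma \ref{budget} give
\begin{equation}\label{ell}
\cP\ell+\frac12\ell_r^2\le\frac12v_r^2,\qquad\iint_{Q_s}\phi_Iv_r^2\le Cs^2 .
\end{equation}
Constants in this proof do not depend on $k$. Let $\rho:=\frac1{64n}$ and $J:=[t_0-s^2,t_0-\frac{s^2}2]$. Define $r_1:=\rho s$ if $r_0=0$, $r_1:=1-\rho s$ if $r_0=1$, and $r_1:=r_0$ otherwise.

{\em Step 1. If $L$ is large, then for one choice of $f$ the set $E:=\{t\in J:\ell(r_1,t)\le L/4\}$ has measure at least $|J|/2$.}

If $r_0\in[s,1-s]$, then one choice satisfies $f(r_0,t)\ge\frac12$, and so $\ell(r_0,t)\le\ln2$, on half of $J$. If $r_0\in\{0,1\}$, choose $f$ with $f(r_0,\cdot)\equiv1$. Then $\ell$ vanishes at $r_0$ and increases with $y:=|r-r_0|$. The function $\phi:=\min\{y,2\rho(s-y)_+\}$ satisfies
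\[
\phi\le\phi_I,\qquad\int\phi\le\rho s^2,\qquad\int\phi^+\ell_r\ge\ell(r_1,t)-2n\rho L .
\]
Testing \eqref{ell} with $\phi$ bounds the mean of $\ell(r_1,\cdot)$ over $J$ by $(2n+2)\rho L+C\le L/8$. This proves the claim.

{\em Step 2.} Let $\zeta:=(1-\frac{2|r-r_1|}{\rho s})_+$. Testing \eqref{ell} with $\zeta^2$ gives
\[
\frac d{dt}\int\zeta^2\ell+\frac14\int\zeta^2\ell_r^2\le\frac Cs+\frac12\int\zeta^2v_r^2 ,
\]
and the time integral of the right side is at most $Cs$. Hence there is $t'\in E$ with $s\int\zeta^2\ell_r^2(\cdot,t')\le CL$. At this time $\zeta(r)|\ell(r)-\ell(r_1)|\le\int\zeta|\ell_r|\le C\sqrt L$. The mean $\bar\ell$ of $\ell$ with respect to $\zeta^2dr$ therefore satisfies
\[
\bar\ell(t)\le\bar\ell(t')+C\le\frac L4+C\sqrt L\qquad\text{for }t\in[t',t_0].
\]
If $|r-r_1|\le\rho s/20$, then each side of $r$ carries at least a third of the weight $\zeta^2dr$. By monotonicity, $\ell(r,t)\le3\bar\ell(t)\le L-\ln2$ for large $L$, which means $f(r,t)\ge k$. If $r_0\in\{0,1\}$, monotonicity extends this to all $r$ between $r_1$ and $r_0$. Thus $f\ge k$ in $Q_{\theta s}$ with $\theta:=\rho/20$.
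\end{proof}

At the origin we need faster decay. Since the heat potential of $|\na v|^2$ is finite, the signal is almost flat on all but boundedly many scales. This is a quantitative variant of an observation used in \cite{SWY}.

\begin{lem}\label{origin}
There is $H_0=H_0(n)\in(0,1]$ with the following property. Let $s\le\frac12$ and $v^2\le H\eps$ in $Q_s(0,t_0)$, where either $H\eps\ge1$ or $H=H_0$. Then
\[
M(r,t_0)\le C(n,H)\,\mu\,(r/s)^{n-1}\qquad\text{for all }r\in[0,1].
\]
\end{lem}
\begin{proof}
Let $m(\rho):=\max_{Q_\rho(0,t_0)}M$. We claim that there are $\vartheta=\vartheta(n)\le\frac14$ and $b=b(n,H)>0$ such that for $\rho\le s$,
\begin{equation}\label{good}
\rho^{-n}\int_{t_0-\rho^2}^{t_0-b\rho^2}\int_{B_\rho(0)}|\na v|^2\le b\qquad\text{implies}\qquad m(\vartheta\rho)\le\vartheta^{n-1}m(\rho).
\end{equation}
Otherwise take counterexamples with $b\to0$, rescale them parabolically to $[0,1]\times[-1,0]$, and divide $M$ by $m(\rho)$. By iteration of Lemma \ref{osc}, a subsequence converges uniformly on $[0,\frac12]\times[-\frac12,0]$ to some $M_\infty$ with $0\le M_\infty\le1$ and $M_\infty(0,\cdot)=0$. In $L^2_{loc}((0,1)\times(-1,0))$ the rescaled $v_r$ tend to zero, and the rescaled $M_r$ are bounded by Caccioppoli's inequality for \eqref{M}. Hence $\cP M_\infty=0$. Comparison with a large multiple of $\int_{B_r(0)}\Gamma(x,t+\frac12)\,dx$ gives $M_\infty\le c_1(n)r^n$ for $t\ge-\frac14$. This is a contradiction if $c_1\vartheta\le\frac12$.

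It remains to bound the number of $j\ge1$ for which the hypothesis in \eqref{good} fails at $\rho=\vartheta^js$, since for those $j$ we still have $m(\vartheta\rho)\le m(\rho)$.

By Lemma \ref{budget} with $I=(0,2\rho)$, the quantity on the left of \eqref{good} is at most $c_2(n)H$. So there are no exceptions if $H=H_0:=\min\{1,b(n,1)/c_2\}$ and we use $b=b(n,1)$.

If $H\eps\ge1$, we test $(v^2)_t-\eps\Delta v^2\le-2\eps|\na v|^2$ with $\Gamma(x,\eps(t_0-t))$ times a cutoff for $B_{s/2}(0)$ in $B_s(0)$. This yields
\[
\int_{t_0-s^2}^{t_0}\int_{B_{s/2}(0)}\Gamma(x,\eps(t_0-t))\,|\na v|^2\le CH .
\]
The domains of integration in \eqref{good} have bounded overlap as $j$ varies, and on each of them the kernel is at least $c(n,H)\rho^{-n}$. So there are at most $C(n,H)$ exceptions.
\end{proof}

By an {\em entire solution} we mean a radial classical solution of the equations and boundary conditions in \eqref{0} on $\bom\times\R$, such that $u$ is positive and bounded with mean $\mu$, and $0<v\le\vst$.

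\begin{cor}\label{glob}
The solution from Lemma \ref{loc} is global and bounded. Every sequence $t_j\to\infty$ has a subsequence along which $(u,v)(\cdot,t_j+\cdot)$ converges in $C^{2,1}_{loc}(\bom\times\R)$ to an entire solution.
\end{cor}
\begin{proof}
Fix $t_1\in(0,T_{max})$. Lemma \ref{origin} gives $M\le Cr^{n-1}$ for $t\in[t_1,T_{max})$, with $C$ depending on the solution. Fix $q\in(n,\infty)$. By Lemma \ref{morrey} and interpolation with $L^1$,
\[
\|\na e^{s\Delta_D}(uv)(\cdot,t)\|_q\le Cs^{-1+\frac1{2q}}e^{-cs}.
\]
Duhamel's formula then bounds $\|\na v(\cdot,t)\|_q$ on $[t_1,T_{max})$. As $q>n$, Moser iteration bounds $u$ (cf.\ \cite[Lemma 5.2]{LW}). The rest follows from Lemma \ref{loc} and the strong maximum principle.
\end{proof}

\section{Confinement of the signal}\label{s4}

From now on we assume \eqref{par}. Unless stated otherwise, $(u,v)$ is an entire solution and constants depend only on $n$ and $K$. Comparison principles are applied to entire solutions by letting the initial time tend to $-\infty$.

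The following identity is the source of uniformity in $\eps$. For $\eps=1$ it corresponds to the classical substitution which removes a gradient drift.

\begin{lem}\label{ident}
Let $g:=e^{-v/(1+\eps)}$ and $q:=g_t-\eps\Delta g$. Then
\[
e^{-K}\le g\le1,\qquad 1-g\le v,\qquad|q|\le uv+\eps v_r^2,
\]
and for every Lipschitz function $\phi(r,t)$ vanishing at $r=0$ and $r=1$,
\begin{equation}\label{id}
\frac d{dt}\int\phi gN=\int\phi_tgN+\int\phi^+gM_r-\eps\int\phi^-g_rN+\int\phi qN .
\end{equation}
\end{lem}
\begin{proof}
We have $q=\frac{g}{1+\eps}uv-\frac{\eps g}{(1+\eps)^2}v_r^2$. Since $N$ solves \eqref{M} and $-gv_r=(1+\eps)g_r$,
\[
(gN)_t=(gN_r+\eps g_rN)_r-\frac{n-1}r(gN_r-\eps g_rN)+qN .
\]
Multiply by $\phi$, integrate by parts and use $N_r=-M_r$.
\end{proof}

A first consequence is that the cells cannot remain trapped at the origin or at the boundary.

\begin{lem}\label{trap}
For each $a>0$ there is $\rho=\rho(n,K,a)\in(0,\frac14)$ such that every bounded interval $J$ with $\eps|J|\ge a$ satisfies
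\[
\frac1{|J|}\int_J\big\{M(\rho,t)+N(1-\rho,t)\big\}\,dt\le\frac\mu{8n}.
\]
\end{lem}
\begin{proof}
Use \eqref{id} with $\phi=\min\{r,2\rho(1-r)\}$, for which $\phi^+\ge\mathbf 1_{(0,\rho)}-2\rho$, and with $\phi=\min\{2\rho r,1-r\}$, for which $\phi^+\le2n\rho-\mathbf 1_{(1-\rho,1)}$. In both cases the supremum and the total variation of $\phi^-N$ are at most $C\mu$, so $|\int\phi^-g_rN|\le C\mu$. Also $\int_J\int\phi|q|\le C(1+\eps|J|)$ by Lemma \ref{budget}. The mean in question is thus at most $C\mu(\rho+\eps+\eps/a)$. This suffices if $\rho$ is small and $\eps\le\eps_1(n,K,a)$.

If $\eps\ge\eps_1$, then iteration of Lemma \ref{osc} with $H=K^2/\eps_1$ gives $M(\rho,t)+N(1-\rho,t)\le C\mu\rho^\gamma$, where $C$ and $\gamma>0$ depend on $n,K,a$. It remains to decrease $\rho$.
\end{proof}

We measure the width of the region reached by the signal as follows. Let $\bar v(y):=\sup\{v(x,t):d\ge y,\ t\in\R\}$. By the maximum principle, it suffices to take this supremum over $\{d=y\}\times\R$. Let $\sigma\in(0,\frac12]$ be the smallest number such that
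\begin{equation}\label{sigma}
\bar v(y)\le\vst e^{1-y/\sigma}\qquad\text{for all }y\in[0,\tfrac12].
\end{equation}
The key estimate says that the cells are evenly spread on scales above $\sigma$.

\begin{lem}\label{flat}
There is $A\ge2$ such that if $h:=A\sigma\le\frac12$, then $\frac\mu2\le e^{h^2\Delta}u(\cdot,t)\le2\mu$ for all $t\in\R$.
\end{lem}
\begin{proof}
Constants in this proof do not depend on $A$. Let
\[
\Lambda:=\sup_t\|e^{h^2\Delta}u(\cdot,t)\|_\infty\ge\mu,\qquad N_*:=\sup_{d\le1/2,\ t\in\R}e^{-d/(2\sigma)}N .
\]
Each ball of radius $h$ carries a mass of at most $C\Lambda h^n$. Hence
\begin{equation}\label{f0}
N\le C\Lambda(h+d),\qquad N_*\le C\Lambda h .
\end{equation}

{\em Step 1: estimates in the layer.} The definition of $N_*$ and an integration by parts give
\begin{equation}\label{f1}
\int_{1/2}^1e^{-d/\sigma}N\le2\sigma N_*,\qquad\int_{1/2}^1e^{-d/\sigma}M_r\le3N_* .
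\end{equation}
Let $S\in[h,1]$, and let $J$ be a time interval with $|J|\le3S^2$. We claim that
\begin{equation}\label{f2}
\int_J\int_{1/2}^1\Big\{d\,|q|N+e^{-d/\sigma}M_r\Big\}\le CS^2(\sigma\Lambda+\eps N_*).
\end{equation}
For the first summand, apply Lemma \ref{budget} to $I_j:=\{j\sigma<d<(j+2)\sigma\}$, where $0\le j\le\frac1{2\sigma}$. On $I_j$ we have $v\le Ce^{-j}$, and for $d\le\frac12$ we have $d\,N\le CN_*\sum_j(j+2)e^{j/2}\phi_{I_j}$. This gives the bound $CN_*(\sigma^2+\eps S^2)$, which suffices by \eqref{f0}.

For the second summand, use \eqref{id} with $\phi=\sigma(1-e^{-d/\sigma})\chi(d/S)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Then
\[
0\le\phi\le\min\{\sigma,d\},\qquad\phi^\pm=-e^{-d/\sigma}\chi(d/S)+O(\sigma/S),\qquad|(\phi^-)_r|\le C/\sigma .
\]
By \eqref{f0} we have $\int\phi gN\le C\sigma\Lambda S^2$, and the remainder in $\phi^+$ contributes at most $C\sigma\Lambda$ at each time. By \eqref{f1},
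\[
\Big|\int\phi^-g_rN\Big|=\Big|\int(1-g)(\phi^-N)_r\Big|\le CN_* .
\]
The term $\int\phi qN$ has just been estimated. Since $g\ge e^{-K}$, we obtain the claimed bound for the part $d\le S/4$. For the remaining part, \eqref{f0} gives the bound $C\Lambda Se^{-S/(4\sigma)}\le C\sigma\Lambda$ at each time. This proves \eqref{f2}.

{\em Step 2: duality.} Fix $t_0$ and a radial $\varphi_0$ with $\|\varphi_0\|_1=1$. For $t\le t_0$ put
\[
s:=h^2+t_0-t,\qquad\varphi:=e^{s\Delta}\varphi_0,\qquad\phi:=\varphi_r .
\]
From \eqref{0} and \eqref{M},
\[
\frac d{dt}\int\varphi M_r=\int\phi v_rM_r=\frac d{dt}\int\phi N-\int\phi_tN-\int\phi^+M_r .
\]
Together with \eqref{id}, this shows that $Y:=\int\varphi M_r+\int\phi(g-1)N$ satisfies
\begin{equation}\label{f3}
Y'=\int(g-1)\big(\phi_tN+\phi^+M_r\big)-\eps\int\phi^-(g-1)_rN+\int\phi qN .
\end{equation}
We integrate the middle term by parts. As $N(1,t)=0$, a boundary term arises only at $r=0$.

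Let $S\in[h,1]$, and let $J$ be the set of times at which $s\in[S^2,4S^2]$. The Gaussian bound gives $|\varphi|\le CS^{-n}$ in $\Om$. Since $\varphi_0$ is radial, it gives $|\varphi|\le CS^{-1}$ for $r\ge\frac14$. Local parabolic estimates and $\phi(1,t)=0$ then yield, for $t\in J$,
\begin{align*}
|\phi|/d+|\phi^\pm|\le CS^{-3},\qquad|\phi_t|+|(\phi^-)_r|&\le CS^{-4}&&\text{if }r\ge\tfrac12,\\
|\phi|/r+|\phi^\pm|+|\phi_t|+|(\phi^-)_r|&\le CS^{-n-3}&&\text{if }r\le\tfrac12 .
\end{align*}
By \eqref{sigma} and Lemma \ref{budget} with $I=(0,\frac34)$, the region $r\le\frac12$ and the boundary term contribute at most $C\mu S^{-n-3}e^{-1/(4\sigma)}\le C\sigma\Lambda/S$ to $\int_J|Y'|$. By \eqref{f0}--\eqref{f2}, the region $r\ge\frac12$ contributes at most
\[
CS^{-2}\sigma N_*+CS^{-1}(\sigma\Lambda+\eps N_*)\le CS^{-1}(\sigma\Lambda+\eps N_*).
\]
We sum over $S=2^jh\le1$. For $s\ge1$ we use the same bounds with $S=1$ on unit time intervals. There the derivatives of $\varphi$ carry an additional factor $e^{-cs}$.

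At $t=t_0$ we have $|\phi|\le Ch^{-2}$ for $r\ge\frac12$, so that likewise $|\int\phi(g-1)N|\le C\sigma\Lambda/h$. As $t\to-\infty$, we have $\phi\to0$ and $\io\varphi u\to\mu\io\varphi_0$. Since $\varphi_0$ was arbitrary and $u$ is radial, we conclude that
\begin{equation}\label{f4}
\|e^{h^2\Delta}u(\cdot,t_0)-\mu\|_\infty\le C\,\frac{\sigma\Lambda+\eps N_*}h\qquad\text{for all }t_0\in\R .
\end{equation}

{\em Step 3: absorption.} By \eqref{f0}, the right side of \eqref{f4} is at most $c_1(A^{-1}+\eps)\Lambda$. If $\eps\le\eps_2:=\frac1{8c_1}$, this is at most $\Lambda/4$ for large $A$.

If $\eps\ge\eps_2$, iteration of Lemma \ref{osc} at $r_0=1$ gives $N\le C\Lambda h(d/h)^\gamma$ for $d\le h$, with some $\gamma\in(0,1)$. With \eqref{f0} this implies $N_*\le C\Lambda hA^{-\gamma}$. So the right side of \eqref{f4} is again at most $\Lambda/4$ for large $A$.

In both cases $\Lambda\le\frac43\mu$, and the claim follows.
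\end{proof}

Evenly spread cells push the signal further toward the boundary. This determines $\sigma$.

\begin{lem}\label{conf}
We have $\sigma\le C\delta$. In particular, $v\le C\vst e^{-d/(C\delta)}$ in $\bom\times\R$.
\end{lem}
\begin{proof}
Fix $y\in[\frac\sigma2,\frac12]$ and an interval $J=[t_1,t_1+\tau]$, where $\tau:=\frac{\sigma^2}{200n\eps}$.

{\em Step 1. There is a closed interval $I\supset\{|d-y|\le\frac\sigma4\}$ with $|I|\le C\sigma$, on which $r\ge\frac1C$ and $d\ge\frac\sigma C$, such that $\max_Iu(\cdot,t)\ge\frac\mu4$ on at least three quarters of $J$.}

Suppose first that $\sigma\le\sigma_0$, with $\sigma_0$ small. By Lemma \ref{flat}, balls of radius $A\sigma$ carry a mass of at most $C\mu\sigma^n$. By the lower bound in that lemma and the Gaussian decay of the kernel, there is $A'\ge1$ such that, at each time, every ball of radius $A'\sigma$ in $\Om$ contains a point with $u\ge\frac\mu4$. We take $I=\{y-\frac\sigma4\le d\le y+2A'\sigma\}$.

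If $\sigma\ge\sigma_0$, we take $I=[\rho,1-\rho]$, with $\rho\le\sigma_0/4$ from Lemma \ref{trap} for $a=\sigma_0^2/(200n)$. Then $\int_IM_r\ge\frac\mu{2n}$ on three quarters of $J$.

In both cases, every shell of thickness $\sigma$ carries a mass of at most $C\mu\sigma$.

{\em Step 2. There is $c_1>0$ such that $p(t):=\min_Iu(\cdot,t)\ge c_1\mu$ on at least half of $J$.}

Let $L\ge1$ and $w:=\ln(1+e^Lu/\mu)$. Let $\zeta$ be a radial cutoff equal to $1$ on $I$, supported in a $c\sigma$-neighbourhood of $I$ with $c$ small, and such that $|\na\zeta|\le C/\sigma$. The first equation in \eqref{0} and Young's inequality give
\[
\frac d{dt}\io\zeta^2w\ge\frac12\io\zeta^2|\na w|^2-C\io\big(|\na\zeta|^2+\zeta^2|\na v|^2\big).
\]
Since $0\le w\le L+u/\mu$, we have $\io\zeta^2w\le C\sigma L\le C\tau L/\sigma$. By Lemma \ref{budget} and the choice of $\tau$,
\[
\int_J\io\zeta^2|\na v|^2\le\frac C\sigma\Big(\frac{\sigma^2}\eps+\tau\Big)\le\frac{C\tau}\sigma .
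\]
So the mean of $\sigma\int_Iw_r^2$ over $J$ is at most $CL$, and $\osc_Iw\le C\sqrt L$ on three quarters of $J$. By Step 1, $\min_Iw\ge L-\ln4-C\sqrt L$ on half of $J$. We fix $L$ so large that this exceeds $\ln2$, and take $c_1=e^{-L}$.

{\em Step 3.} Let $|x_0|=1-y$. In $B_{\sigma/4}(x_0)\times J$ we have $v_t\le\eps\Delta v-p(t)v$. By comparison,
\[
v(x,t)\le\bar v\big(y-\tfrac\sigma4\big)\Big\{e^{-\int_{t_1}^tp}+\frac{16}{\sigma^2}\big(|x-x_0|^2+2n\eps(t-t_1)\big)\Big\}.
\]
We evaluate this at $(x_0,t_1+\tau)$. Since $x_0$ and $t_1$ are arbitrary,
\[
\bar v(y)\le\Big(e^{-c_1\mu\tau/2}+\frac4{25}\Big)\,\bar v\big(y-\tfrac\sigma4\big)\qquad\text{for all }y\in[\tfrac\sigma2,\tfrac12].
\]
If $\mu\sigma^2/\eps$ exceeds a suitable constant, the factor on the right is at most $e^{-1}$. Iteration then gives
\[
\bar v(y)\le\vst e^{2-4y/\sigma}\le\vst e^{1-2y/\sigma}\qquad\text{for }y\in[\tfrac\sigma2,\tfrac12].
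\]
The bound $\bar v(y)\le\vst e^{1-2y/\sigma}$ is trivial for $y\le\frac\sigma2$. So \eqref{sigma} would hold with $\sigma/2$ in place of $\sigma$, contrary to minimality. Hence $\sigma^2\le C\min\{1,\eps/\mu\}\le C\delta^2$.
\end{proof}

\section{Pointwise estimates. Proof of Theorem \ref{T1}}\label{s5}

We now turn the averaged information into pointwise bounds.

\begin{lem}\label{two}
We have $\mu/C\le u\le C\mu$ in $\bom\times\R$.
\end{lem}
\begin{proof}
We first show that at all times, for all $x\in\bom$ and $r\le1$,
\begin{equation}\label{pre}
\frac{\mu\delta^n}C\le\int_{B_{c_1\delta}(x)\cap\Om}u\le C\mu\delta^n,\qquad\int_0^r\xi^{n-1}uv\,d\xi\le C\mu\delta r^{n-1},
\end{equation}
where $c_1\ge1$ is a suitable constant. Note that $\delta^2\le K\eps$ by \eqref{par}.

Let $\delta\le\delta_0$, with $\delta_0$ small. By Lemmas \ref{flat} and \ref{conf} and the semigroup property, $\frac\mu2\le e^{C\delta^2\Delta}u\le2\mu$. The kernel bounds give the first part of \eqref{pre}. Together with Lemma \ref{conf}, this gives $\io uv\le C\mu\delta$, which is the second part for $r\ge\frac12$. In $B_{1/2}(0)$ we have $v^2\le Ce^{-1/(C\delta)}\le H_0\delta^2/K\le H_0\eps$. There Lemma \ref{origin} gives $M\le C\mu r^{n-1}$, and $v\le\delta$, so the second part also holds for $r\le\frac12$.

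If $\delta\ge\delta_0$, then $\eps\ge\delta_0^2/K$, and \eqref{pre} follows from mass conservation and Lemma \ref{origin}.

Let $P:=\sup u/\mu\in[1,\infty)$. By \eqref{pre} and Lemma \ref{morrey}, $\|e^{s\Delta_D}(uv)\|_\infty\le C\mu\min\{P,\delta s^{-1/2}\}$. Duhamel's formula for $v-\vst$ on a time interval of length $\delta^2/\eps$, together with $\mu/\eps\le\delta^{-2}$, gives
\[
\|\na v\|_\infty\le\frac C\delta+\frac C{\delta^2}\int_0^{\delta^2}s^{-1/2}\min\{P,\delta s^{-1/2}\}\,ds\le\frac C\delta\ln(1+P).
\]
For $s\le\delta^2$, Duhamel's formula for $u$ on a time interval of length $s$ now gives
\[
P\le C\Big(\frac\delta{\sqrt s}\Big)^n+C\frac{\sqrt s}\delta P\ln(1+P).
\]
Choosing $\sqrt s=c\delta/\ln(1+P)$ with $c$ small, we obtain $P\le C\ln^n(1+P)$. Hence $P\le C$.

After parabolic rescaling by $\delta$, the function $u$ thus solves a linear equation with bounded drift. The lower bound follows from Harnack's inequality and \eqref{pre}.
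\end{proof}

\begin{lem}\label{bulk}
Let $\beta:=\frac{\vst\mu}{\eps+\mu}\le\vst$. Then in $\bom\times\R$,
\[
|\na v|\le\frac{C\beta}\delta e^{-d/(C\delta)},\qquad|u-\mu|\le C\beta\mu\frac\delta{\delta+d},\qquad v\ge\vst e^{-Cd/\delta}.
\]
If $\mu\ge\eps$, then $\partial_\nu u\ge\frac{\vst\mu}{C\delta}$ on $\pO\times\R$.
\end{lem}
\begin{proof}
If $\mu\ge\eps$, then $\beta\ge\vst/2$. The bound for $\na v$ follows from Lemmas \ref{conf} and \ref{two} by local gradient estimates in the variables $(x/\delta,\eps t/\delta^2)$. If $\mu\le\eps$, then $\delta^2\ge\frac12$, and Duhamel's formula on $(-\infty,t)$ gives $|\na v|\le C\vst\mu/\eps\le C\beta$.

The field $\Psi:=(r^{-n}M-\frac\mu n)x$ is a gradient, and
\[
\na\cdot\Psi=u-\mu,\qquad\Psi_t-\Delta\Psi=-u\na v,\qquad\Psi|_{\pO}=0 .
\]
Each of its components is bounded in modulus by the solution $w$ of $-\Delta w=C\beta\mu\delta^{-1}e^{-d/(C\delta)}$, $w|_{\pO}=0$. Two radial integrations give $w\le C\beta\mu\delta$. The gradient estimate for the heat equation, on cylinders of radius $(\delta+d)/4$, now yields
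\[
|\na\Psi|\le C\beta\mu\Big\{\frac\delta{\delta+d}+\frac{\delta+d}\delta e^{-d/(C\delta)}\Big\}\le C\beta\mu\frac\delta{\delta+d}.
\]

For each unit vector $\xi$ and large $C$, the function $\vst e^{-C(1-x\cdot\xi)/\delta}$ is a subsolution for $v$, because $u\le C\mu$ and $\mu\delta^2\le\eps$. This gives the lower bound for $v$.

If $\mu\ge\eps$, then $u\ge\eps/(C\delta^2)$, so $\vst e^{c(r^2-1)/\delta}$ is a supersolution for small $c$. Hence $\partial_\nu v\ge2c\vst/\delta$, and it remains to use $\partial_\nu u=u\,\partial_\nu v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence, uniqueness and boundedness are contained in Lemma \ref{loc} and Corollary \ref{glob}. By Lemmas \ref{conf}, \ref{two} and \ref{bulk}, every entire solution satisfies \eqref{T1a}--\eqref{T1c} with some $C=C(n,K)$. Suppose that one of these inequalities, with $2C$ in place of $C$, failed for the solution of \eqref{0} at times $t_j\to\infty$. Then Corollary \ref{glob} would produce an entire solution violating it with the constant $C$.
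\end{proof}

\section{Stabilization. Proof of Theorem \ref{T2}}\label{s6}

The function $z:=ue^{-v}$ satisfies $(e^vz)_t=\na\cdot(e^v\na z)$ and $\partial_\nu z=0$. For the steady state it equals $\alpha$. Under \eqref{small}, it is close to $\alpha$ even inside the layer.

\begin{lem}\label{close}
For each $\omega>0$ there is $\eta=\eta(n,K,\omega)>0$ such that \eqref{small} implies $|z-\alpha|\le\omega\mu$ for every entire solution.
\end{lem}
\begin{proof}
Consider any sequence of parameters and entire solutions with $\vst\min\{\eps,\mu\}\to0$. Then $\eps\beta\to0$, so along a subsequence either $\beta\to0$ or $\eps\to0$. As $(U,V)$ is itself an entire solution, it suffices to show that $z/\mu$ becomes uniformly close to a constant determined by the parameters.

If $\beta\to0$, then Lemma \ref{bulk} gives $u/\mu\to1$ and $v-\vst\to0$ uniformly. So $z/\mu-e^{-\vst}\to0$ uniformly.

If $\eps\to0$, then $\delta\to0$, and we claim that $z/\mu\to1$ uniformly. By Lemmas \ref{conf} and \ref{bulk},
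\begin{equation}\label{zdec}
|z/\mu-1|\le\frac C{1+y},\qquad y:=\frac d\delta .
\end{equation}
It therefore suffices to prove locally uniform convergence in the variables $y$ and $s=t/\delta^2$, after arbitrary time shifts. In these variables $v_y$ is bounded and $v_s=\eps v_{yy}+O(\eps)$ on compact sets. So a subsequence of $v$ converges locally uniformly to a bounded Lipschitz function $W(y)$ independent of $s$. Since the drift is bounded, $u/\mu$ is locally equicontinuous and $u_y/\mu$ is locally bounded in $L^2$. Along a further subsequence, $z/\mu$ thus converges to a weak solution of
\[
e^WZ_s=(e^WZ_y)_y\quad\text{in }(0,\infty)\times\R,\qquad Z_y(0,\cdot)=0 .
\]
For $\kappa>0$, the function $Z_\kappa:=(|Z-1|-\kappa)_+$ vanishes for $y\ge C/\kappa$ by \eqref{zdec}. By the energy inequality and Poincar\'e's inequality, $\int_0^\infty e^WZ_\kappa^2\,dy$ decays exponentially in $s$. As it is bounded on $\R$, it vanishes. Hence $Z\equiv1$.
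\end{proof}

It remains to find a Lyapunov functional on a neighbourhood of $(U,V)$ whose relative size does not shrink as $\delta\to0$. We use a nonlinear variant of the weighted antiderivative energy from the local theory \cite{HW1}. Let $M_U$ be the mass function of $U$, and put
\[
\Phi:=r^{-n}(M-M_U)\,x,\qquad G:=v-V-V\ln\frac vV,\qquad\mathcal E:=\frac12\io\frac{|\Phi|^2}U+\io G .
\]

\begin{lem}\label{lyap}
There are $\omega_0>0$ and $c>0$ such that for any positive radial solution with mean $\mu$, entire or not, the inequality $\mathcal E'\le-c\min\{1,\mu\}\,\mathcal E$ holds at each time at which
\begin{equation}\label{nbh}
|u-U|\le\omega_0\mu\qquad\text{and}\qquad v\le2\vst^{1/4}V^{3/4}\qquad\text{in }\Om .
\end{equation}
\end{lem}
\begin{proof}
Let $f:=u-U$, $\psi:=v-V$ and $w:=\ln\frac vV$. Then $\na\cdot\Phi=f$, $\Phi|_{\pO}=0$ and $\Phi_t=U\na\frac fU-u\na\psi$. Hence
\[
\frac12\frac d{dt}\io\frac{|\Phi|^2}U=-\io\frac{f^2}U+\io f\psi-\io\frac fU\,\Phi\cdot\na\psi .
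\]
Since $w|_{\pO}=0$, we have $\io(1-e^{-w})\Delta v=-\io V|\na w|^2+\io w\Delta V$. With $\eps\Delta V=UV$ this gives
\[
\frac d{dt}\io G=-\eps\io V|\na w|^2-\io UG-\io f\psi .
\]
The terms $\io f\psi$ cancel, and Young's inequality yields
\begin{equation}\label{E}
\mathcal E'+\frac12\io\frac{f^2}U+\io\big(\eps V|\na w|^2+UG\big)\le\frac12\io\frac{|\Phi|^2}U|\na\psi|^2 .
\end{equation}

The estimates of Sections \ref{s4} and \ref{s5} apply to $(U,V)$. By \eqref{nbh} we have $|\Phi|\le C\omega_0\mu d$, and therefore $|\Phi|^2/U\le C\omega_0^2\eps(d/\delta)^2$. The function $p:=V_r/V\ge0$ satisfies $p(0)=0$ and $p_r+p^2\le U/\eps$, so $p^2\le C\mu/\eps$. Moreover,
\[
\na\psi=v\na w+\psi\frac{\na V}V,\qquad\psi^2\le2\max\{v,V\}\,G .
\]
By \eqref{nbh}, both $v^2/V$ and $\max\{v,V\}$ are at most $C\sqrt V\le Ce^{-d/(C\delta)}$. Altogether,
\[
\frac{|\Phi|^2}U|\na\psi|^2\le C\omega_0^2\Big(\frac d\delta\Big)^2e^{-d/(C\delta)}\big(\eps V|\na w|^2+UG\big).
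\]
For small $\omega_0$, \eqref{E} thus gives $\mathcal E'\le-\frac12\io f^2/U-\frac12\io UG$. The claim follows from $\|\Phi\|_2\le C\|f\|_2$ and $\mu/C\le U\le C\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\omega>0$ be small, and take $\eta$ from Lemma \ref{close}. For an entire solution, $\psi=v-V$ vanishes on $\pO$ and satisfies
\[
\psi_t-\eps\Delta\psi+b\psi=-(z-\alpha)Ve^V,\qquad b:=z\,\frac{ve^v-Ve^V}{v-V}\ge z\ge\frac\mu C .
\]
Hence $|\psi|\le C\omega$, and so $|u-U|\le C\omega\mu$. We fix $\omega$ such that this implies $|u-U|\le\omega_0\mu$ and $u\ge\frac34U$. Then $\eps\Delta V^{3/4}\le\frac34UV^{3/4}\le uV^{3/4}$, and comparison gives $v\le\vst^{1/4}V^{3/4}$.

So \eqref{nbh} holds for all $t\in\R$. By Lemmas \ref{two} and \ref{bulk}, $\mathcal E$ is bounded on $\R$. Lemma \ref{lyap} therefore forces $\mathcal E\equiv0$. Thus $(U,V)$ is the only entire solution.

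By Corollary \ref{glob}, the solution of \eqref{0} converges uniformly to $(U,V)$. Since $0<V\le\vst^{1/4}V^{3/4}$ in $\bom$, it satisfies \eqref{nbh} for all large $t$. By Lemma \ref{lyap},
\[
\|\Phi(\cdot,t)\|_2^2+\|\psi(\cdot,t)\|_2^2=O\big(e^{-c\min\{1,\mu\}t}\big).
\]
By Lemma \ref{loc}, $\Phi$ and $\psi$ are bounded in $C^2(\bom)$ for $t\ge1$. Interpolation gives the asserted decay of $\|u-U\|_\infty=\|\na\cdot\Phi\|_\infty$ and of $\|\psi\|_\infty$, with $\lambda$ depending only on $c$ and $n$.
\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{amann} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In {\em Function Spaces, Differential Operators and Nonlinear Analysis}, 9--126. Teubner, 1993.
\bibitem{AS} D.~G. Aronson and J.~Serrin. Local behavior of solutions of quasilinear parabolic equations. {\em Arch. Ration. Mech. Anal.} 25 (1967), 81--122.
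\bibitem{BL} M.~Braukhoff and J.~Lankeit. Stationary solutions to a chemotaxis-consumption model with realistic boundary conditions for the oxygen. {\em Math. Models Methods Appl. Sci.} 29 (2019), 2033--2062.
\bibitem{CHW} J.~A. Carrillo, G.~Hong and Z.-A. Wang. Convergence of boundary layers of chemotaxis models with physical boundary conditions I: degenerate initial data. arXiv:2401.01437.
\bibitem{FLM} M.~Fuest, J.~Lankeit and M.~Mizukami. Long-term behaviour in a parabolic-elliptic chemotaxis-consumption model. {\em J. Differential Equations} 271 (2021), 254--279.
\bibitem{HW1} G.~Hong and Z.-A. Wang. Asymptotic stability of exogenous chemotaxis systems with physical boundary conditions. {\em Quart. Appl. Math.} 79 (2021), 717--743.
\bibitem{HW2} G.~Hong and Z.-A. Wang. Convergence of boundary layers of chemotaxis models with physical boundary conditions II: non-degenerate initial data. arXiv:2412.03998.
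\bibitem{JL} W.~J\"ager and S.~Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. {\em Trans. Amer. Math. Soc.} 329 (1992), 819--824.
\bibitem{KL} P.~Knosalla and J.~Lankeit. Asymptotics of a chemotaxis-consumption-growth model with nonzero Dirichlet conditions. arXiv:2408.10080.
\bibitem{LW} J.~Lankeit and M.~Winkler. Radial solutions to a chemotaxis-consumption model involving prescribed signal concentrations on the boundary. {\em Nonlinearity} 35 (2022), 719--749; arXiv:2103.07232.
\bibitem{LWY} C.-C. Lee, Z.-A. Wang and W.~Yang. Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis. {\em Nonlinearity} 33 (2020), 5111--5141.
\bibitem{LL} X.~Li and J.~Li. Stability of stationary solutions to a multidimensional parabolic-parabolic chemotaxis-consumption model. {\em Math. Models Methods Appl. Sci.} 33 (2023).
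\bibitem{lieb} G.~M. Lieberman. {\em Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{moser} J.~Moser. A Harnack inequality for parabolic differential equations. {\em Comm. Pure Appl. Math.} 17 (1964), 101--134.
\bibitem{QS} P.~Quittner and Ph.~Souplet. {\em Superlinear Parabolic Problems}. Birkh\"auser, 2007.
\bibitem{SWY} F.~Shi, W.~Wang and G.~Yang. Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{TW} Y.~Tao and M.~Winkler. Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant. {\em J. Differential Equations} 252 (2012), 2520--2543.
\bibitem{tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W. Wolgemuth, J.~O. Kessler and R.~E. Goldstein. Bacterial swimming and oxygen transport near contact lines. {\em Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.
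\bibitem{WWX} Y.~Wang, M.~Winkler and Z.~Xiang. Local energy estimates and global solvability in a three-dimensional chemotaxis-fluid system with prescribed signal on the boundary. {\em Comm. Partial Differential Equations} 46 (2021), 1058--1091.
\bibitem{YA} S.-O. Yang and J.~Ahn. Long time asymptotics of small mass solutions for a chemotaxis-consumption system involving prescribed signal concentrations on the boundary. {\em Nonlinear Anal. Real World Appl.} 79 (2024).
\end{thebibliography}}
\end{document}
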